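\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\grg}{\mathsf{Geo}}
\newcommand{\rr}{\mathsf{RR}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of local and global expansion\\ in random geometric graphs}
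\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $n$ independent uniform points on $\bbS^{d-1}$, join two points when their inner product is at least $\tau$, and fill in the triangles.
Liu, Mohanty, Schramm and Yang showed that for every $\eps>0$ one can choose $d=\Theta(\log n)$ and $\tau$ so that the graph has average degree about $n^{\eps}$ and, with high probability, all vertex links have second eigenvalue bounded away from $\frac12$ from below.
We give a short, self-contained proof of their theorem, with the same range of parameters and the same constants.

The proof has two parts.
First, sampling vertices from an arbitrary graph increases its second eigenvalue by only $o(1)$, provided that the sampled degrees are at least $\log^3$ of the sample size.
Second, the three inner products of a random triangle are nearly independent, and this gives the eigenvalue bound $\frac{\tau}{1+\tau}+o(1)$ for a link of the sphere itself.
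We use no enumeration of walks, Brownian motion, log-Sobolev inequality or spherical harmonics, and the only concentration result we quote is the scalar Chernoff bound.
\end{abstract}

\section{Introduction}

Write $\lambda(G)$ for the second largest absolute value of an eigenvalue of the normalized adjacency matrix of a graph $G$, and call $G$ a \emph{$\lambda$-expander} if $\lambda(G)\le\lambda$.
In a $2$-dimensional complex, one asks for expansion in the graph seen from each vertex, which is called its link.
The critical value is $\frac12$.
By Oppenheim's trickling-down theorem \cite{Opp18}, a connected complex whose links all expand better than $\frac12$ is itself an expander.

Sparse complexes with such links were first obtained by algebraic methods (see e.g.\ \cite{LSV05,KO18}).
Liu, Mohanty, Schramm and Yang \cite{LMSY} then found a natural random source: geometric graphs on a sphere of logarithmic dimension.
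The reason they work is easy to state.
Most neighbors of a point lie near the boundary of its cap, and on that boundary the link is a geometric graph with threshold $\frac{\tau}{1+\tau}<\frac12$.
The proof in \cite{LMSY} is much longer than this explanation.
It counts closed walks, once for the graph and again for the links.
It compares the walk on the sphere with Brownian motion in order to apply a log-Sobolev inequality.
It also controls the points far from the boundary through a separate Markov chain and estimates on ratios of integrals.
This suggests the following question.
\begin{center}
\emph{Does the expansion of the random geometric complex have a short, elementary proof?}
\end{center}
We give such a proof. It occupies Sections~\ref{sec:prelim}--\ref{sec:wrapup} and uses no result of \cite{LMSY}.

\subsection{Our results}

We begin with the model.

\begin{definition}[Random geometric graph and complex]
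To sample $G\sim\grg_d(n,p)$, draw $x_1,\dots,x_n$ independently and uniformly from $\bbS^{d-1}$, and join $i\neq j$ when $\ip{x_i,x_j}\ge\tau$.
Here $\tau=\tau(p,d)$ is the threshold that makes the edge probability $p$.
The complex $H\sim\grg^{(2)}_d(n,p)$ consists of the triangles of $G$ and their subsets.
\end{definition}

\begin{definition}[Link and $1$-skeleton]
The \emph{link} of a vertex $i$ is the graph formed by the pairs $\{j,k\}$ for which $\{i,j,k\}$ is a triangle.
The \emph{$1$-skeleton} is the graph formed by the edges of the complex, each weighted by the number of triangles containing it.
\end{definition}

The main theorem is Theorem~1.6 of \cite{LMSY}. We state and prove it in its quantitative form, which is Theorem~7.1 there.

\begin{theorem}\label{thm:hdx}
Fix $0<\eps<1$ and $0<\eta<2\eps$. Let $d=(\eta+o(1))\log_{4/3}n$, let $H\sim\grg_d^{(2)}(n,n^{-1+\eps})$, and put
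\[
\tau_*=\sqrt{1-(3/4)^{2(1-\eps)/\eta}}.
\]
There is $\delta=\frac12\cdot\frac{1-\tau_*}{1+\tau_*}-o(1)$ such that, with probability $1-n^{-\omega(1)}$, all vertex links of $H$ are $(\frac12-\delta)$-expanders and the $1$-skeleton of $H$ is a $(1-\frac{4\delta}{1+2\delta})$-expander.
For $\eta=\eps$ and large $n$ we have $\delta\ge\frac18(3/4)^{2/\eps}=\exp(-O(1/\eps))$.
\end{theorem}

To see that the $1$-skeleton is connected we bound $\lambda(G)$. The bound we obtain also recovers \cite[Theorem~1.7]{LMSY}.

\begin{theorem}\label{thm:sphere}
Let $d\ge3$, $p\le\frac12$ and $pn\ge\log^3n$. With probability $1-n^{-\omega(1)}$, the graph $G\sim\grg_d(n,p)$ has no isolated vertices and
\[
\lambda(G)\le(1+o(1))\sqrt{\tau^2+\tfrac{3}{d-1}}+O\Big(\frac{\log n}{\sqrt{pn}}\Big).
\]
\end{theorem}

\subsection{Spectra of random restrictions}

As in \cite{LMSY}, we view both $G$ and its links as finite samples from infinite graphs.

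\begin{definition}[Graphs and their random restrictions]\label{def:rr}
A \emph{graph} $X$ on a standard probability space $(\Omega,\rho)$ is a symmetric measurable function $A:\Omega^2\to\{0,1\}$.
The \emph{degree} of $x$ is $D(x)=\int A(x,y)\,d\rho(y)$.
A \emph{random edge} is a pair $(x,y)\sim\rho\otimes\rho$ conditioned on $A(x,y)=1$.
We let $\lambda(X)$ be the least $\lambda$ such that a random edge satisfies
\begin{equation}\label{eq:lambda}
|\Cov(f(x),f(y))|\le\lambda\Var f(x)\qquad\text{for all $f$ with }\E f(x)^2<\infty.
\end{equation}
The \emph{random restriction} $\rr_m(X)$ is the graph on $[m]$ obtained by drawing $x_1,\dots,x_m$ independently from $\rho$ and joining $i\ne j$ when $A(x_i,x_j)=1$.
\end{definition}

For a finite graph without isolated vertices, \eqref{eq:lambda} is the variational description of $\lambda(G)$, so the two meanings of $\lambda(\cdot)$ agree.

\begin{theorem}\label{thm:rr}
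Suppose that every degree of $X$ is at least $q$, and that $qm\ge\log^3m$. With probability $1-m^{-\omega(1)}$, the graph $G\sim\rr_m(X)$ has no isolated vertices and
\[
\lambda(G)\le(1+o(1))\,\lambda(X)+O\Big(\frac{\log m}{\sqrt{qm}}\Big).
\]
The asymptotic terms are as $m\to\infty$ and are uniform in $X$ and $q$.
\end{theorem}

The corresponding result of \cite{LMSY} (Theorem~1.10) requires vertex-transitivity and mixing in total variation.
Its authors suggest in Remark~1.11 that a spectral gap should be enough, and Theorem~\ref{thm:rr} confirms this.
Since it allows very unequal degrees, it applies to links as it stands.

\subsection{Related work}

\noindent\textbf{Random geometric graphs.}
The model, Theorem~\ref{thm:hdx}, the viewpoint of random restrictions, and the reduction of a link to a sphere of one lower dimension are all due to \cite{LMSY}.
The closest later work is that of Fernandez V and Zhu \cite{FZ26}.
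Building on the decoupling approach of \cite{KRM25}, they replace walk counting by decoupling and matrix Chernoff bounds.
They prove that the adjacency matrix of $\grg_d(n,p)$ is within $O(np\tau+\sqrt{np\log n})$ of its mean once $np\ge C\log n$.
This is stronger than Theorem~\ref{thm:sphere} for very sparse graphs.
However, it concerns the whole sphere and has an unspecified constant in front of $np\tau$.
For Theorem~\ref{thm:hdx} one must work in a cap, and the leading constant must be $1$, because $\frac{\tau}{1+\tau}$ approaches $\frac12$ as $\eps\to0$.
Dikstein, Liu and Wigderson \cite{DLW24} obtain comparable parameters from a different family, the random subcomplexes of Johnson complexes.
We know of no proof of Theorem~\ref{thm:hdx} other than the original one.

\medskip
\noindent\textbf{Random submatrices.}
Our proof of Theorem~\ref{thm:rr} follows an established scheme: decouple by a random bipartition \cite{BT87}, then sample the rows and the columns in turn \cite{RV07,Tro08}.
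This scheme has been applied to induced subgraphs of almost regular expanders in \cite{FHMV24}.
What we add is the normalization for irregular graphs and the bookkeeping that keeps the leading constant equal to $1$.
Lemma~\ref{lem:gram} is a form of Rudelson's inequality \cite{Rud99} (see also \cite{Oli10}), of which we include a short proof.

\medskip
\noindent\textbf{Walks on the sphere.}
Lemma~\ref{lem:sphere} is equivalent to a classical bound on Gegenbauer polynomials.
We prove it by the known principle that contraction of Lipschitz constants implies a spectral gap; see Ollivier \cite{Oll09}.
The density \eqref{eq:density} of a random Gram matrix is also classical \cite{Mui82}, and Cao and Zhu \cite{CZ25} use it to study the bulk spectrum of random geometric graphs.
The main new step here is the use of that density in Section~\ref{sec:links} to bound the eigenvalue of a link.

\subsection{Overview of the proof}

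By Theorem~\ref{thm:rr} and trickling down, it is enough to understand two infinite graphs: the sphere, and the link of a point $w$ in the sphere.

\paragraph{Sampling.}
A symmetric matrix with zero diagonal is twice the average of its restrictions to random cuts.
Across a cut $(S,T)$, the rows and the columns are indexed by independent points.
Two applications of one moment bound show that this block of the normalized kernel has norm about $\lambda(X)\sqrt{|S||T|}\le\lambda(X)m/2$.
The factors $2$ and $\frac12$ cancel, so no constant is lost.

\paragraph{The sphere.}
Consider the walk that moves to a random point at inner product $s$ from the current one.
Two copies of it, coupled by a rotation, approach each other by a factor of about $|s|$ per step.
Hence its second eigenvalue is at most about $|s|$.

\paragraph{Links.}
A random edge $(x,y)$ in the link of $w$ forms a triangle with $w$.
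We describe this triangle by its three inner products $a,b,c\ge\tau$, whose joint density is a power of a cubic polynomial.
A dilation argument shows that, whatever $x$ is, both inner products involving $y$ are very likely to be within $d^{-2/3}$ of $\tau$.
So we may discard the edges outside a small box.
Inside the box the logarithm of the density is nearly affine, which makes $a,b,c$ nearly independent.
The only correlation left between $x$ and $y$ is between their directions in $w^\perp$, and these have inner product $\frac{\tau}{1+\tau}+o(1)$.

\subsection*{Organization}
Section~\ref{sec:prelim} collects standard facts.
Sections~\ref{sec:rr}, \ref{sec:sphere} and \ref{sec:links} carry out the three steps above, and Section~\ref{sec:wrapup} deduces Theorem~\ref{thm:hdx}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are natural unless a base is shown.
For matrices and operators, $\|\cdot\|$ is the operator norm.
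For $v$ in a real Hilbert space, $vv^\top$ is the operator $g\mapsto\ip{v,g}v$.
We write $F_+=\max(F,0)$.

\subsection{Linear algebra}

\begin{fact}\label{fact:rank}
If $\widehat A$ is the normalized adjacency matrix of $G$ and $Y$ has rank one, then $\lambda(G)\le\|\widehat A-Y\|$.
\end{fact}
\begin{proof}
Take two orthogonal eigenvectors whose eigenvalues are the largest in absolute value. Their span contains a unit vector $g$ with $Yg=0$, and $\|\widehat Ag\|\ge\lambda(G)$.
\end{proof}

\begin{fact}[Trickling down \cite{Opp18}]\label{fact:trickle}
Consider a complex generated by triangles, with connected $1$-skeleton. If all vertex links are $\lambda$-expanders, where $\lambda<1$, then the $1$-skeleton is a $\frac{\lambda}{1-\lambda}$-expander.
\end{fact}
\begin{proof}
Let $(i,j,k)$ be a uniformly random ordered triangle.
Let $f$ be a nonconstant eigenfunction of the walk on the $1$-skeleton, with eigenvalue $\theta$ and $\E f(i)^2=1$. By connectivity, $\theta<1$.
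Given $i$, the pair $(j,k)$ is a random edge of the link of $i$, and $\E[f(j)\mid i]=\theta f(i)$.
Averaging \eqref{eq:lambda} over $i$ gives $|\theta-\theta^2|\le\lambda(1-\theta^2)$.
Hence $|\theta|\le\lambda(1+|\theta|)$, which is the claim.
\end{proof}

\subsection{Probability}

\begin{fact}[Chernoff bound]\label{fact:chernoff}
Let $Y$ be a sum of independent random variables with values in $[0,1]$. For $0<\gamma<1$ and $t\ge\E Y$,
\[
\Pr[Y\le(1-\gamma)\E Y]\le e^{-\gamma^2\E Y/2}
\qquad\text{and}\qquad
\Pr[Y\ge2t]\le e^{-t/3}.
\]
\end{fact}

\subsection{The uniform distribution on the sphere}

The inner product of a uniform point of $\bbS^{d-1}$ with a fixed unit vector has density proportional to $(1-t^2)^{(d-3)/2}$ on $[-1,1]$.
Let $\Phi_d(t)$ be the probability that it is at least $t$.
For fixed $t\in(0,1)$,
\begin{equation}\label{eq:tail}
\Phi_d(t)=(1-t^2)^{d/2}\,e^{o(d)}.
\end{equation}
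Indeed, the normalizing constant is $\Theta(\sqrt d)$, and for large $d$ the integral of $(1-z^2)^{(d-3)/2}$ over $[t,1]$ lies between $\frac1d(1-(t+\frac1d)^2)^{(d-3)/2}$ and $(1-t^2)^{(d-3)/2}$.

An \emph{$s$-pair} on a sphere is a pair $(u,v)$ in which $u$ is uniform and $v=su+\sqrt{1-s^2}\,z$, where $z$ is a uniform unit vector orthogonal to $u$.
This is the law of two independent uniform points conditioned on $\ip{u,v}=s$. In particular, it is symmetric in $u$ and $v$.

\section{Random restrictions preserve the second eigenvalue}\label{sec:rr}

This section proves Theorem~\ref{thm:rr}. We use the following moment bound, whose proof is in Section~\ref{sec:gram}.

\begin{lemma}\label{lem:gram}
Let $v_1,\dots,v_r$ be i.i.d.\ vectors in a separable real Hilbert space. Suppose that $\|v_1\|^2\le R$, and that $\E\ip{v_1,g}^2\le\sigma^2\|g\|^2$ for every $g$. Then for every integer $k\ge1$,
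\[
\E\Big\|\sum_{i=1}^rv_iv_i^\top\Big\|^k\le r\,(r\sigma^2+kR)^k.
\]
\end{lemma}

Recall that $\sum_iv_iv_i^\top$ has the same norm as the Gram matrix of the $v_i$.

\begin{proof}[Proof of Theorem~\ref{thm:rr}]
Put $\lambda=\lambda(X)$, $Z=\int D\,d\rho$, $k=\lceil\log^2m\rceil$ and $\gamma=(\log m)^{-1/2}$.

\medskip\noindent\textbf{The centered kernel.}
Let $h=\sqrt{D/Z}$ and
\[
K(x,y)=\frac{A(x,y)}{\sqrt{D(x)D(y)}}-h(x)h(y).
\]
Regard $K$ also as a self-adjoint integral operator on $L^2(\rho)$. Then
\begin{equation}\label{eq:K}
\|K\|\le\lambda,\qquad |K(x,y)|\le\frac1q,\qquad\int K(x,y)^2\,d\rho(y)\le\frac1q.
\end{equation}
For the first bound, take $g\in L^2(\rho)$ and let $f=g/h$.
A random edge satisfies $\E f(x)^2=\|g\|^2$ and $\Cov(f(x),f(y))=\ip{g,Kg}$, so \eqref{eq:lambda} gives $|\ip{g,Kg}|\le\lambda\|g\|^2$.
The second bound holds because both terms of $K$ lie in $[0,1/q]$.
For the third, expanding the square shows that the integral equals $\int\frac{A(x,y)}{D(x)D(y)}\,d\rho(y)-h(x)^2$, which is at most $1/q$.

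Let $M$ be the $m\times m$ matrix with zero diagonal and $M_{ij}=K(x_i,x_j)$ for $i\neq j$.
Let $\calE$ be the event that, for every $j$,
\[
\deg_G(j)\ge(1-\gamma)(m-1)D(x_j)\qquad\text{and}\qquad\sum_iM_{ij}^2\le\frac{2m}{q}.
\]
Given $x_j$, both $\deg_G(j)$ and $q^2\sum_iM_{ij}^2$ are sums of independent $[0,1]$-valued variables.
The first has mean $(m-1)D(x_j)$, and the second has mean at most $qm$ by \eqref{eq:K}.
Fact~\ref{fact:chernoff} and a union bound give $\Pr[\calE]=1-m^{-\omega(1)}$.

\medskip\noindent\textbf{One cut.}
Fix a partition $[m]=S\sqcup T$, and let $M_{S,T}$ be the corresponding block of $M$.
Let $\Gamma$ be the Gram matrix of the functions $K(x_i,\cdot)\in L^2(\rho)$ for $i\in S$.
These functions are i.i.d., and $\E\ip{K(x_i,\cdot),g}^2=\|Kg\|^2$.
By \eqref{eq:K}, Lemma~\ref{lem:gram} applies with $\sigma=\lambda$ and $R=1/q$, so
\[
\E\|\Gamma\|^k\le m\,(|S|\lambda^2+k/q)^k.
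\]
Now condition on $(x_i)_{i\in S}$.
The columns of $M_{S,T}$ are then i.i.d., with second moment matrix $\Gamma$.
Replace by zero each column whose squared norm exceeds $2m/q$.
This can only decrease the second moment matrix, and it changes nothing on $\calE$.
Lemma~\ref{lem:gram}, with $\sigma^2=\|\Gamma\|$ and $R=2m/q$, gives
\[
\E\big[\|M_{S,T}\|^{2k}\,\Ind_\calE\bigm|(x_i)_{i\in S}\big]\le m\,(|T|\,\|\Gamma\|+2km/q)^k.
\]
Combining the two bounds by Minkowski's inequality in $L^k$, and using $|S||T|\le m^2/4$, we obtain
\begin{equation}\label{eq:cut}
\E\big[\|M_{S,T}\|^{2k}\,\Ind_\calE\big]\le m^2\big(m^2\lambda^2/4+3km/q\big)^k.
\end{equation}

\medskip\noindent\textbf{Averaging over cuts.}
Let $M^S$ be obtained from $M$ by setting the blocks $S\times S$ and $T\times T$ to zero.
It has block form $\left(\begin{smallmatrix}0&M_{S,T}\\M_{S,T}^\top&0\end{smallmatrix}\right)$, so $\|M^S\|=\|M_{S,T}\|$.
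A uniformly random $S\subseteq[m]$ separates each pair $i\ne j$ with probability $\frac12$, and therefore $M=2\E_SM^S$.
By Jensen's inequality and \eqref{eq:cut},
\[
\E\big[\|M\|^{2k}\,\Ind_\calE\big]\le m^2\big(m^2\lambda^2+12km/q\big)^k.
\]
Since $m^2e^{-2\gamma k}=m^{-\omega(1)}$, Markov's inequality shows that with probability $1-m^{-\omega(1)}$ the event $\calE$ holds and
\begin{equation}\label{eq:M}
\|M\|\le e^{\gamma}m\sqrt{\lambda^2+\frac{12k}{qm}}.
\end{equation}

\medskip\noindent\textbf{Normalizing.}
On $\calE$ all degrees of $G$ are positive.
Let $N=\diag\big(\sqrt{D(x_i)/\deg_G(i)}\big)$ and $\vec h=(h(x_i))_{i\in[m]}$.
The normalized adjacency matrix of $G$ is
\[
N\big(M-\diag(h(x_i)^2)+\vec h\,\vec h^\top\big)N.
\]
We remove the rank-one term with Fact~\ref{fact:rank}. Since $h^2\le1/q$,
\[
\lambda(G)\le\|N\|^2\big(\|M\|+1/q\big)\le\frac{\|M\|+1/q}{(1-\gamma)(m-1)}.
\]
Substituting \eqref{eq:M} finishes the proof.
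\end{proof}

\subsection{Moments of a sum of rank-one operators}\label{sec:gram}

\begin{proof}[Proof of Lemma~\ref{lem:gram}]
Let $W=\sum_iv_iv_i^\top$ and $L=r\sigma^2$.
We show that $\E\tr W^k\le r(L+kR)^k$, by induction on $k$ and for all $r$ at once.
The case $k=1$ follows from $\tr W\le rR$.

For the step from $k$ to $k+1$, write $v=v_1$ and $W=W_0+vv^\top$, so that $W_0$ is independent of $v$.
We claim that
\begin{equation}\label{eq:words}
\ip{v,W^kv}\le\sum_{j=0}^k\binom kjR^{k-j}\ip{v,W_0^jv}.
\end{equation}
Expand $W^k$ into words in $W_0$ and $vv^\top$.
A word with $j$ copies of $W_0$ contributes a product of $k-j+1$ factors $\ip{v,W_0^{j_i}v}$, where $\sum_ij_i=j$.
Diagonalizing $W_0$ gives a nonnegative random variable $\zeta$ with $\ip{v,W_0^tv}=\|v\|^2\E_\zeta\zeta^t$ for all integers $t\ge0$.
By Jensen's inequality, $\prod_i\E_\zeta\zeta^{j_i}\le\E_\zeta\zeta^j$.
So the word contributes at most $\|v\|^{2(k-j)}\ip{v,W_0^jv}$, which proves \eqref{eq:words}.

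For $1\le j\le k$, independence and the induction hypothesis give
\[
\E\ip{v,W_0^jv}\le\sigma^2\E\tr W_0^j\le L(L+kR)^j.
\]
For $j=0$ the left side is at most $R$.
In both cases it is at most $(L+R)(L+kR)^j$.
By symmetry, \eqref{eq:words} and the binomial theorem,
\[
\E\tr W^{k+1}=r\E\ip{v,W^kv}\le r(L+R)\big(L+(k+1)R\big)^k\le r\big(L+(k+1)R\big)^{k+1}.\qedhere
\]
\end{proof}

\section{Analyzing the walk on the sphere with rotations}\label{sec:sphere}

The next lemma is used here for the whole sphere, and again in Section~\ref{sec:links} for the directions in a link.

\begin{lemma}\label{lem:sphere}
Let $(u,v)$ be an $s$-pair on $\bbS^{\ell-1}$, where $\ell\ge3$, and let $\kappa=\sqrt{s^2+\frac1{\ell-1}}$. For all square-integrable $f$ and $g$,
\[
|\Cov(f(u),g(v))|\le\kappa\sqrt{\Var f(u)\cdot\Var g(v)}.
\]
\end{lemma}
\begin{proof}
The operator $Pf(u)=\E[f(v)\mid u]$ is a self-adjoint contraction on $L^2$ and preserves means.
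We must show that $\|Pf\|\le\kappa$ whenever $f$ has mean $0$ and norm $1$.
By density, we may assume that $f$ is Lipschitz.

Fix $u,u'\in\bbS^{\ell-1}$, and let $\Pi$ be the orthogonal projection onto a plane containing both.
Let $O$ rotate this plane so that $Ou=u'$, and fix its orthogonal complement.
If $v$ is a step of the walk from $u$, then $Ov$ is a step from $u'$. Moreover,
\[
\|Ov-v\|=\|u'-u\|\cdot\|\Pi v\|,\qquad\E\|\Pi v\|^2=s^2+\frac{1-s^2}{\ell-1}\le\kappa^2.
\]
Hence $\Lip(Pf)\le\kappa\Lip(f)$.
The function $P^kf$ has mean zero and the sphere has diameter $2$, so $\|P^kf\|\le2\kappa^k\Lip(f)$.
Jensen's inequality for the spectral measure of $P^2$ gives $\|Pf\|^k\le\|P^kf\|$.
Take $k$-th roots and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
We have $\grg_d(n,p)=\rr_n(X)$, where $X$ is the graph on $\bbS^{d-1}$ that joins points with inner product at least $\tau\ge0$.
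All degrees of $X$ equal $p$.
Conditioned on its inner product $t$, a random edge of $X$ is a $t$-pair, and its marginals do not depend on $t$.
So Lemma~\ref{lem:sphere} gives $\lambda(X)^2\le\E t^2+\frac1{d-1}$.

The variable $r=\sqrt{1-t^2}$ has density proportional to $r^{d-2}/\sqrt{1-r^2}$ on $[0,\sqrt{1-\tau^2}]$.
Dropping the increasing factor $1/\sqrt{1-r^2}$ can only lower $\E r^2$, so $\E r^2\ge\frac{d-1}{d+1}(1-\tau^2)$.
Therefore $\E t^2\le\tau^2+\frac2{d+1}$ and $\lambda(X)^2\le\tau^2+\frac3{d-1}$.
Now apply Theorem~\ref{thm:rr}.
\end{proof}

\section{The second eigenvalue of a spherical cap}\label{sec:links}

Fix $w\in\bbS^{d-1}$ and $\tau\in(0,1)$, with $d\ge5$.
Let $X_w$ be the graph on the cap $\{x\in\bbS^{d-1}:\ip{x,w}\ge\tau\}$, with its uniform probability measure, that joins $x$ and $y$ when $\ip{x,y}\ge\tau$.

\begin{theorem}\label{thm:link}
Every degree of $X_w$ is at least $\Phi_{d-1}(\frac{\tau}{1+\tau})$. Furthermore, uniformly for $\tau$ in a compact subset of $(0,1)$,
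\[
\lambda(X_w)\le\frac{\tau}{1+\tau}+O(d^{-1/3}).
\]
\end{theorem}

For two points $x,y$ of the sphere, write
\[
x=aw+\sqrt{1-a^2}\,u,\qquad y=bw+\sqrt{1-b^2}\,v,\qquad s=\ip{u,v},
\]
where $u$ and $v$ are unit vectors in $w^\perp$. Then
\begin{equation}\label{eq:c}
c:=\ip{x,y}=ab+s\sqrt{(1-a^2)(1-b^2)}.
\end{equation}
If $x$ and $y$ are independent and uniform, then $a,b,s$ are independent, with joint density proportional to $\big((1-a^2)(1-b^2)\big)^{(d-3)/2}(1-s^2)^{(d-4)/2}$.
Changing variables from $s$ to $c$, we find that the density of $(a,b,c)$ on $(-1,1)^3$ is proportional to
\begin{equation}\label{eq:density}
\Delta_+^{(d-4)/2},\qquad\Delta=(1-a^2)(1-b^2)(1-s^2)=1-a^2-b^2-c^2+2abc.
\end{equation}
Let $\mu$ be the law of a random edge $(x,y)$ of $X_w$.
Under $\mu$, the triple $(a,b,c)$ has the density \eqref{eq:density} conditioned on $a,b,c\ge\tau$.
Given this triple, $(u,v)$ is an $s$-pair on the unit sphere of $w^\perp$.
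In particular, $u$ is independent of $(a,b,c)$.

The following lemma holds for every $x$, however deep in the cap it lies. This is why the points of large degree need no separate treatment. We prove it in Section~\ref{sec:corner}.

\begin{lemma}\label{lem:corner}
For every $\xi>0$ and every $x\ne w$ in the cap,
\[
\Pr\nolimits_\mu[\,b+c>2\tau+\xi\mid x\,]\le4(1+\tau\xi/2)^{-(d-4)/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Suppose that $a,b\ge\tau$ and $s\ge\frac\tau{1+\tau}$. By \eqref{eq:c},
\[
c\ge ab+\tau\sqrt{(1-a)(1-b)}\ge\tau\max(a,b)+\tau(1-\max(a,b))=\tau.
\]
For fixed $x$ and a uniform point $y$ of the cap, $v$ is uniform, so $s\ge\frac{\tau}{1+\tau}$ has probability $\Phi_{d-1}(\frac\tau{1+\tau})$.
This proves the bound on the degrees.

For the eigenvalue, fix $f$ with $\E_\mu f(x)=0$ and $\E_\mu f(x)^2=1$. We must bound $|\E_\mu f(x)f(y)|$.

\medskip\noindent\textbf{Restricting to a box.}
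Let $\xi=d^{-2/3}$, so that the bound in Lemma~\ref{lem:corner} is $\beta=\exp(-\Omega(d^{1/3}))$.
Let $\calB$ be the event that $a,b,c\in[\tau,\tau+\xi]$.
Outside $\calB$, either $b+c>2\tau+\xi$ or $a+c>2\tau+\xi$, and these two events are exchanged by swapping $x$ and $y$.
Thus $\mu(\calB^c)\le2\beta$.
By Cauchy--Schwarz and Lemma~\ref{lem:corner},
\begin{equation}\label{eq:outside}
\begin{aligned}
\E_\mu\big[|f(x)f(y)|\,\Ind_{\calB^c}\big]&\le2\Big(\E_\mu\big[f(x)^2\,\Ind[b+c>2\tau+\xi]\big]\Big)^{1/2}\le2\sqrt\beta,\\
\E_\mu\big[|f(x)|\,\Ind_{\calB^c}\big]&\le\sqrt{2\beta}.
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Independence inside the box.}
The polynomial $\Delta$ is symmetric in $a,b,c$, and $\Delta(\tau,\tau,\tau)=(1-\tau)^2(1+2\tau)$ is bounded away from $0$.
Taylor's theorem for $\log\Delta$ therefore gives numbers $C$ and $\theta$, depending only on $d$ and $\tau$, such that
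\[
\Delta^{(d-4)/2}=C\,e^{\theta(a+b+c)}\big(1+O(d\xi^2)\big)\qquad\text{on }\calB.
\]
Note that $d\xi^2=d^{-1/3}$.
Define a law $\nu$ on pairs $(x,y)$ as follows.
Draw $a,b,c$ \emph{independently} from the density proportional to $e^{\theta t}$ on $[\tau,\tau+\xi]$.
Then let $(u,v)$ be an $s$-pair, with $s$ determined by \eqref{eq:c}.
Since $\mu(\calB)\ge1-2\beta$, we have $d\nu=(1+O(d^{-1/3}))\,\Ind_\calB\,d\mu$.

Integrate $f(x)f(y)$, $f(x)$ and $f(x)^2$ against this identity.
Each has $L^1(\mu)$-norm at most $1$, so \eqref{eq:outside} gives
\begin{equation}\label{eq:transfer}
\begin{gathered}
\E_\mu f(x)f(y)=\E_\nu f(x)f(y)+O(d^{-1/3}),\\
\E_\nu f(x)=O(d^{-1/3}),\qquad\E_\nu f(x)^2\le1+O(d^{-1/3}).
\end{gathered}
\end{equation}

\medskip\noindent\textbf{The directions.}
Let $\bar f(a)$ and $V(a)$ be the mean and the variance of $f(aw+\sqrt{1-a^2}\,u)$ over a uniform $u$.
On $\calB$, \eqref{eq:c} gives $s=\frac{\tau-\tau^2}{1-\tau^2}+O(\xi)=\frac\tau{1+\tau}+O(\xi)$.
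By Lemma~\ref{lem:sphere} with $\ell=d-1$,
\[
\big|\E_\nu[f(x)f(y)\mid a,b,c]-\bar f(a)\bar f(b)\big|\le\Big(\frac\tau{1+\tau}+O(d^{-1/2})\Big)\sqrt{V(a)V(b)}.
\]
Under $\nu$ the variables $a$ and $b$ are i.i.d.
Hence $\E_\nu\bar f(a)\bar f(b)=(\E_\nu f(x))^2$ and $\E_\nu\sqrt{V(a)V(b)}\le\E_\nu V(a)\le\E_\nu f(x)^2$.
Averaging the last display and using \eqref{eq:transfer}, we conclude that $|\E_\mu f(x)f(y)|\le\frac\tau{1+\tau}+O(d^{-1/3})$.
\end{proof}

\subsection{Concentration at the corner}\label{sec:corner}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
Put $\alpha=(d-4)/2$ and $t=b+c-2\tau$.
Given $x$, the pair $(b,c)$ has density proportional to $F_+^\alpha$ on the quadrant $Q=[\tau,\infty)^2$, where
\[
F(b,c)=\frac{\Delta}{1-a^2}=1-\frac{(b+c)^2}{2(1+a)}-\frac{(b-c)^2}{2(1-a)}\le1.
\]
The map $\phi(b,c)=(\frac{b+\tau}2,\frac{c+\tau}2)$ is a bijection of $Q$ with Jacobian $\frac14$.
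It halves $b-c$, and it lowers $(b+c)^2$ by $(2\tau+t)^2-(2\tau+t/2)^2\ge2\tau t$.
Therefore $F\circ\phi\ge F+\tau t/2\ge(1+\tau t/2)F$ on $Q$, and
\[
\int_QF_+^\alpha=\frac14\int_Q(F\circ\phi)_+^\alpha\ge\frac14\int_Q(1+\tau t/2)^\alpha F_+^\alpha.
\]
In other words, $\E_\mu[(1+\tau t/2)^\alpha\mid x]\le4$. The lemma follows from Markov's inequality.
\end{proof}

\section{Expansion of the random geometric complex}\label{sec:wrapup}

\begin{proof}[Proof of Theorem~\ref{thm:hdx}]
Let $p=n^{-1+\eps}$ and $\tau=\tau(p,d)$, and let $G$ be the graph that generates $H$.

\medskip\noindent\textbf{Parameters.}
By \eqref{eq:tail}, for each fixed $t\in(0,1)$ both $\Phi_d(t)$ and $\Phi_{d-1}(t)$ are of the form $n^{\frac\eta2\log_{4/3}(1-t^2)+o(1)}$.
The main term of the exponent is strictly decreasing in $t$, and equals $-1+\eps$ at $t=\tau_*$.
Hence $\tau\to\tau_*\in(0,1)$.
Taking $t=\frac12$ gives
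\[
q:=\Phi_{d-1}\Big(\frac\tau{1+\tau}\Big)\ge\Phi_{d-1}\Big(\frac12\Big)=n^{-\eta/2+o(1)}.
\]

\medskip\noindent\textbf{The links.}
Fix a vertex $i$.
By Fact~\ref{fact:chernoff}, it has $m\ge n^\eps/2$ neighbors with probability $1-n^{-\omega(1)}$.
Condition on $x_i=w$ and on the set of neighbors.
Their vectors are independent and uniform in the cap around $w$, so they induce a graph with law $\rr_m(X_w)$.
Since $\eta<2\eps$, the product $qm\ge n^{\eps-\eta/2-o(1)}$ is polynomially large.
Apply Theorems~\ref{thm:rr} and~\ref{thm:link}, and take a union bound over $i$.
With probability $1-n^{-\omega(1)}$, each neighborhood induces a graph with no isolated vertices and with second eigenvalue at most
\[
\frac{\tau_*}{1+\tau_*}+o(1)=\frac12-\delta,\qquad\text{where }\delta=\frac12\cdot\frac{1-\tau_*}{1+\tau_*}-o(1).
\]
Because they have no isolated vertices, these induced graphs are exactly the links of $H$, and every edge of $G$ lies in a triangle.

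\medskip\noindent\textbf{The $1$-skeleton.}
By Theorem~\ref{thm:sphere}, with probability $1-n^{-\omega(1)}$ we also have $\lambda(G)\le\tau_*+o(1)<1$, so $G$ is connected.
The $1$-skeleton has the same edges as $G$, so it is connected too.
By Fact~\ref{fact:trickle}, its second eigenvalue is at most
\[
\frac{1/2-\delta}{1/2+\delta}=1-\frac{4\delta}{1+2\delta}.
\]
Finally, if $\eta=\eps$ then $\frac12\cdot\frac{1-\tau_*}{1+\tau_*}\ge\frac18(1-\tau_*^2)=\frac29(3/4)^{2/\eps}$. So $\delta\ge\frac18(3/4)^{2/\eps}$ for large $n$.
\end{proof}

\end{document}
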